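\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\topic}[1]{\vskip 0.3cm\noindent{\it #1}\vskip 0.2cm\noindent}

\title{Self tuning without footprints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the known self tuning brane worlds of finite volume, the four dimensional Planck mass changes with the brane tension. This has been taken to show that self tuning is incompatible with a fixed size of the extra dimensions. We prove that the two are compatible. We first compute the exact response of the Planck mass to the tension for the unwarped vacua of six dimensional gravity with any number of gauge fields and scalars. The known law is forced when there is one gauge field, or no scalar. With two gauge fields and one scalar, the Planck mass can be any prescribed function of the tension. In the simplest such model it is exactly constant: the deficit angle absorbs the tension while a quantized flux holds the volume fixed. These vacua are linearly stable against all Kaluza--Klein modes and have no massless scalar. An extension with every flux quantized has stable flat vacua, all with the same Planck mass, for a dense set of tensions. The tension remains visible in the massive tower, from which it cannot be removed.
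\end{abstract}

\section{Introduction}

The vacuum energy expected from quantum fields exceeds the observed cosmological constant by many orders of magnitude, and four dimensional gravity removes the excess only by fine tuning \cite{weinberg}. In a brane world this energy is the tension of the brane, which may curve the extra dimensions in place of the four that we see \cite{adks,kss}. We ask whether an observer on the brane can tell that this has happened.

\topic{Self tuning and the Planck mass}
Following Nilles, Papazoglou and Tasinato \cite{npt}, we call a model {\it self tuning} if it has a flat four dimensional solution for every tension in some interval, with all other parameters of the action fixed. Integration constants may change with the tension, and curved solutions may exist nearby. The standard example is the six dimensional football \cite{cg,navarro}, where a brane of tension $T_0$ produces only a deficit angle.

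Ref.~\cite{npt} observed that the deficit angle also removes volume. In terms of the fundamental scale $M_f$,
\begin{equation}\label{old}
M_{Pl}^2(T_0)=\left(1-\frac{T_0}{4\pi M_f^4}\right)M_{Pl}^2(0)\,.
\end{equation}
Every self tuning model surveyed there has a {\it footprint} of this kind. The authors concluded that the footprint is generic, and that a mechanism which fixes the volume conflicts with self tuning. In the football, flux quantization is such a mechanism, and it leaves flat solutions only at isolated tensions.

\topic{Later developments}
The footprint has survived the generalizations of the football. Redi found the same linear law with any number of conical branes \cite{redi}, and the Planck mass also depends on the tension in warped models \cite{cck}. Graesser, Kile and Wang showed that the football with unquantized flux has no light scalar \cite{gkw}, but its volume still obeys (\ref{old}). Garriga and Porrati \cite{gp}, and Vinet and Cline \cite{vc}, showed that a phase transition does not carry one flat solution into another, because the flux is conserved. In five dimensions there are no-go theorems for regular or stable self tuning with localized gravity \cite{cegh,fkl}. Other proposals obtain four dimensional gravity from an Einstein term on the brane \cite{ckn}, or give up higher dimensional covariance \cite{kmp}. We know of no stable compactification in which the bulk geometry absorbs the tension and the Planck mass stays fixed.

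\topic{Results}
We work with classical six dimensional gravity, ordinary gauge fields and scalars, and branes of positive tension that couple only to the metric.
\begin{enumerate}
\item We derive the exact footprint of any stabilized unwarped flat vacuum, eq.~(\ref{law}). It reduces to (\ref{old}) if there is one gauge field or no scalar.
\item We give a self tuning model with two gauge fields and one scalar whose Planck mass is {\it exactly independent} of the tension, eq.~(\ref{main}). Its volume is fixed by a quantized flux. With the same fields, any other dependence on the tension can also be realized.
\item We prove that these vacua have no ghost, tachyon or massless scalar anywhere in the Kaluza--Klein spectrum.
\item We give an extension with {\it all} fluxes quantized. It has stable flat vacua with one and the same Planck mass for a dense set of tensions. For every tension in its range it has stable vacua of arbitrarily small curvature.
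\end{enumerate}
We also identify what remains of the conclusion of \cite{npt}: the tension can always be read from the massive gravitons. Self tuning has throughout the meaning given above. Our models do not evade the argument of \cite{gp}, and we do not claim a dynamical solution of the cosmological constant problem.

\topic{Organization of the paper}
Section \ref{general} sets up the general theory, derives the footprint and states the stability criterion. Section \ref{models} contains the models. Section \ref{fourd} discusses what a four dimensional observer measures, and Section \ref{concl} concludes. The stability criterion is proved in the Appendix.

\section{Self tuning with several fluxes}\label{general}

\subsection{The framework}

We use units $2M_f^4=1$ and consider
\begin{equation}\label{action}
S=\int d^6x\sqrt{-g_6}\left[\frac12\mathcal R-\frac12G_{ij}\,\partial_M\phi^i\partial^M\phi^j-V-\frac14F_{MN}\cdot ZF^{MN}\right]-\sum_{k=0}^2T_k\int d^4x\sqrt{-g_{(k)}}\,.
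\end{equation}
Here $F=(F_1,F_2,\dots)$ collects the abelian field strengths, and a dot contracts their labels. The potential $V$ and the positive definite matrices $G$ and $Z$ are functions of the scalars. We live on the brane $k=0$. The two hidden branes allow an unwarped solution without any equality among the tensions \cite{redi}.

We study vacua $\mathcal M_4\times\Sigma$ with constant scalars and
\begin{equation}\label{ansatz}
R_{\mu\nu}=3H^2g_{\mu\nu}\,,\qquad F_{mn}=f\,\epsilon_{mn}\,,\qquad f\neq0\,.
\end{equation}
Negative $H^2$ means anti-de Sitter space. The surface $\Sigma$ is a topological sphere with metric $\gamma$, Gauss curvature $K$ and area $\A$. The fluxes are $\Phi=\A f$. As in \cite{npt}, the Planck mass is the coefficient of the four dimensional curvature scalar, $M_{Pl}^2=M_f^4\A$.

Define the energy density and its derivative with respect to $f$,
\begin{equation}
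\E(\phi,f)=V(\phi)+\tfrac12f\cdot Z(\phi)f\,,\qquad q=Zf\,.
\end{equation}
Away from the branes, Einstein's equations give $3H^2=\frac12V-\frac14q\cdot f$ and $K=\frac12V+\frac34q\cdot f$. Each brane makes a cone with deficit angle $T_k$. Together with the scalar equations and the Gauss--Bonnet theorem, the vacuum conditions are
\begin{equation}\label{vac}
\partial_i\E=0\,,\qquad 6H^2=\E-q\cdot f\,,\qquad K=\E-3H^2\,,\qquad K\A=4\pi-\T\,,
\end{equation}
where $\T=T_0+T_1+T_2$.

The surface is made by gluing two copies of a spherical triangle with angles $\pi\alpha_k$, where $\alpha_k=1-T_k/2\pi$. The polar triangle on the unit sphere has sides $T_k/2$, so $\Sigma$ exists whenever
\begin{equation}\label{range}
T_k<T_l+T_m\quad\text{for distinct }k,l,m\,,\qquad \T<4\pi\,.
\end{equation}
We assume these open conditions, which were found in \cite{redi}. They imply $0<\alpha_k<1$ and $K>0$.

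\subsection{How the Planck mass responds}

Let $\E''(\varphi,\delta f)$ be the Hessian of $\E$ at the vacuum, as a quadratic form in the variations $\varphi=\delta\phi$ and $\delta f$. For $H=0$, the first two equations in (\ref{vac}) say that $\A\,\E(\phi,\Phi/\A)$ is stationary in $\phi$ and $\A$ at fixed flux. We call a flat vacuum {\it stabilized} if this point is a nondegenerate minimum. Writing $\delta\A=2B\A$, the condition is $\E''(\varphi,-2Bf)>0$ for all $(\varphi,B)\neq0$. Equivalently, the matrix $\E_{ij}=\partial_i\partial_j\E$ is positive definite and
\begin{equation}\label{stab}
\Phi\cdot C\Phi>0\,,\qquad\text{where}\quad C_{ab}=Z_{ab}-\partial_iq_a\,(\E^{-1})^{ij}\,\partial_jq_b\,.
\end{equation}
The matrix $C$ is the Hessian of the energy density in $f$ after the scalars have been eliminated.

Near a stabilized vacuum, the implicit function theorem gives $\phi$ and $\A$ as functions of $\Phi$. The last two equations in (\ref{vac}) then fix the total tension,
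\begin{equation}
\T=4\pi-q\cdot\Phi\,.
\end{equation}
Differentiating $\E=q\cdot f$ and using $\partial_i\E=0$ gives $f\cdot dq=0$. Hence
\begin{equation}\label{firstlaw}
d\T=-\,q\cdot d\Phi\,.
\end{equation}
So some flux must change with the tension, in agreement with \cite{gp}.

Next, differentiating $\partial_i\E=0$ gives $dq=C\,df$, while $df=d\Phi/\A-f\,d\ln\A$. The relation $f\cdot dq=0$ becomes $\Phi\cdot C\,d\Phi=(\Phi\cdot C\Phi)\,d\ln\A$. If the tension is compensated by moving in the direction $n$ of flux space, with $q\cdot n\ne0$, we obtain
\begin{equation}\label{law}
\frac{d\ln M_{Pl}^2}{d\T}=-\,\frac{\Phi\cdot Cn}{(\Phi\cdot C\Phi)\,(q\cdot n)}\,.
\end{equation}

With one gauge field, $n$ is parallel to $\Phi$. With no scalars, $C=Z$ and $C\Phi=\A q$. In both cases the right hand side is $-1/(q\cdot\Phi)=-1/(4\pi-\T)$, so that
\begin{equation}
M_{Pl}^2\propto4\pi-\T\,.
\end{equation}
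This is (\ref{old}), where $\T=2T_0$. It holds for these two field contents whatever the couplings are.

In general, however, the three properties at issue are controlled by three different quantities. {\it Stabilization of the volume requires $\Phi\cdot C\Phi>0$, self tuning requires $q\cdot n\neq0$, and the footprint vanishes if and only if $\Phi\cdot Cn=0$.} Within the ansatz (\ref{ansatz}), having all three needs at least two gauge fields and one scalar. We will see that this is enough.

\subsection{When is the vacuum stable?}\label{criterion}

Condition (\ref{stab}) concerns only the modes that are constant on $\Sigma$, and flux compactifications can be unstable at higher Kaluza--Klein levels \cite{bdm}. In the Appendix we diagonalize the full quadratic action, with no symmetry imposed on the perturbations, and prove the following criterion.

\medskip\noindent
{\it Consider a solution of (\ref{vac}), flat or curved, with tensions in the range (\ref{range}). Suppose that
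\begin{equation}\label{crit}
\E''\geq0\,,\qquad\text{and}\qquad \E''(\varphi,-2Bf)>24H^2B^2\quad\text{for all }(\varphi,B)\neq0\,.
\end{equation}
Then the linear spectrum has no ghosts. The only massless fields are the graviton and one vector for each gauge field. All other squared masses are bounded below by a positive number, and those of the massive gravitons exceed $2H^2$.}
\medskip

\section{Explicit models}\label{models}

\subsection{A model with constant Planck mass}\label{modelA}

Take the bulk Lagrangian
\begin{equation}\label{LA}
\Lag=\frac12\mathcal R-\left[\frac{\xi^2}{2}+\frac14F_1^2\right]-\left[\frac12(\partial\phi)^2+\frac{\xi^2}{2}e^{\phi}+\frac14e^{-\phi}F_2^2\right]\,,\qquad \xi>0\,.
\end{equation}
The first bracket is the matter of the football model. The second has the form familiar from the Salam--Sezgin model \cite{ss,abpq}. The equality of the two coefficients $\xi^2/2$ is a convention, arranged by shifting $\phi$ and rescaling $F_2$.

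The flux $\Phi_1$ is quantized and held fixed. The flux $\Phi_2$ is a continuous integration constant, as the single flux must be for the football to self tune \cite{npt,gkw}. We take both to be positive.

\topic{The vacua}
The energy density is
\begin{equation}\label{EA}
\E=\tfrac12(\xi^2+f_1^2)+\xi f_2+\tfrac12e^{-\phi}\big(f_2-\xi e^\phi\big)^2\,.
\end{equation}
The scalar equation gives $f_2=\xi e^\phi$, and then $q=(f_1,\xi)$. The next two equations in (\ref{vac}) give $f_1^2=\xi^2-12H^2$ and $K=\xi^2-9H^2+\xi f_2$. All the vacua of the form (\ref{ansatz}) are therefore described by
\begin{equation}\label{branch}
\A=\frac{\Phi_1}{\sqrt{\xi^2-12H^2}}\,,\qquad
\T+\xi\Phi_2=4\pi-\Phi_1\,\frac{\xi^2-9H^2}{\sqrt{\xi^2-12H^2}}\,.
\end{equation}
Set $H=0$. For all tensions satisfying (\ref{range}) and $\T<4\pi-\xi\Phi_1$ there is exactly one such flat vacuum, with
\begin{equation}\label{flat}
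e^\phi=\frac{\Phi_2}{\Phi_1}=\frac{4\pi-\T}{\xi\Phi_1}-1\,,\qquad K=\frac{\xi\,(4\pi-\T)}{\Phi_1}\,.
\end{equation}
Its Planck mass is
\begin{equation}\label{main}
\boxed{\;M_{Pl}^2=M_f^4\,\frac{\Phi_1}{\xi}\;}
\end{equation}
and contains none of the tensions. When $T_0$ grows, the deficit angle grows with it, and the radius of curvature increases by just enough to preserve the area. By (\ref{branch}), the Planck mass is also independent of the tensions at any other fixed value of $H$.

The allowed interval is large. For $T_1=T_2=\pi$ it is $0<T_0<2\pi-\xi\Phi_1$. For small $\xi\Phi_1$ this covers nearly the whole range $0<T_0<4\pi M_f^4$ of a positive conical tension. Taking $\xi$ small at fixed $\xi\Phi_1$ makes all curvatures small compared with $M_f^2$.

\topic{Stability}
From (\ref{EA}), the Hessian at any of the vacua (\ref{branch}) is
\begin{equation}
\E''=\delta f_1^2+e^{-\phi}(\delta f_2-f_2\varphi)^2\geq0\,,
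\end{equation}
and
\begin{equation}\label{zeroA}
\E''(\varphi,-2Bf)-24H^2B^2=4(\xi^2-18H^2)B^2+\xi^2e^\phi(\varphi+2B)^2\,.
\end{equation}
Thus (\ref{crit}) holds for all $H^2<\xi^2/18$, and in particular for every flat vacuum. With the kinetic form $\varphi^2+4B^2$ found in the Appendix, the two homogeneous scalars in flat space have
\begin{equation}
m_\pm^2=\xi^2\left(\tfrac12+e^\phi\pm\sqrt{\tfrac14+e^{2\phi}}\right)>0\,.
\end{equation}
The model is self tuning and stable, its volume is fixed by a quantized flux, and its Planck mass has no footprint.

\topic{Why the volume does not move}
After $\phi$ is eliminated, the second sector has energy density $\xi f_2$. Its total energy $\xi\Phi_2$ is independent of the area. It therefore behaves like a pressureless gas of parallel three-branes spread over $\Sigma$: it can trade energy with the tension, but it exerts no force on the volume. In the notation of (\ref{law}), $C=\mathrm{diag}(1,0)$ and $n=(0,1)$.

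This property relies on the opposite exponents in (\ref{LA}), a relation between bulk couplings that does not involve the tensions. A small violation gives a small footprint. If the potential term is changed to $\frac12\xi^2e^{(1+\varepsilon)\phi}$, the energy density of the second sector scales as $f_2^{\,1+\varepsilon/(2+\varepsilon)}$. Eq.~(\ref{law}) then gives $d\ln M_{Pl}^2/d\T=-\varepsilon/(2\xi\Phi_1)+O(\varepsilon^2)$.

\subsection{A model with any prescribed Planck mass}

Let $w(\phi)$ be a smooth positive function, keep the canonical kinetic term for $\phi$, and take
\begin{equation}
Z=w(\phi)\,\mathrm{diag}(1,e^{-\phi})\,,\qquad V=\tfrac12\,\zeta\cdot Z^{-1}\zeta\,,\qquad \zeta=(\xi,\xi)\,.
\end{equation}
The previous model has $w=1$. The energy density is a linear term plus a square,
\begin{equation}
\E=\zeta\cdot f+\tfrac12(q-\zeta)\cdot Z^{-1}(q-\zeta)\,.
\end{equation}
Hence $q=\zeta$ solves the first two equations in (\ref{vac}) with $H=0$. It gives $f=(\xi/w)(1,e^\phi)$, and the remaining equations give $\xi(\Phi_1+\Phi_2)=4\pi-\T$. So $\phi$ depends on $\T$ exactly as in (\ref{flat}), and
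\begin{equation}
M_{Pl}^2=M_f^4\,\frac{\Phi_1}{\xi}\;w\big(\phi(\T)\big)\,.
\end{equation}
The map $\T\mapsto\phi(\T)$ is smoothly invertible. Any smooth positive function on $0\le\T<4\pi-\xi\Phi_1$ is therefore obtained by a choice of $w$.

The Hessian is $\E''=\delta q\cdot Z^{-1}\delta q\geq0$. For $\delta f=-2Bf$ we have
\begin{equation}
\delta q_1=\xi\left(\frac{w'}{w}\varphi-2B\right)\,,\qquad \delta q_2=\delta q_1-\xi\varphi\,,
\end{equation}
which vanish together only for $\varphi=B=0$. So (\ref{crit}) holds for every $w$. {\it Self tuning and linear stability place no restriction on how the Planck mass depends on the tension.} In particular it can increase.

\subsection{A model with every flux quantized}

By (\ref{firstlaw}), there is no smooth family of flat vacua with varying total tension once all the fluxes are quantized. We now show that the tensions with flat vacua can still be dense. Add to (\ref{LA}) a scalar $\chi$ and a third gauge field,
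\begin{equation}\label{LC}
\Delta\Lag=-\tfrac12(\partial\chi)^2-\tfrac14(F_3-\chi F_2)^2\,.
\end{equation}
Let the gauge group be $U(1)^3$, with compact gauge fields $A_1$, $A_2-\omega A_3$ and $A_3$, where $\omega$ is a fixed irrational number. If $\Phi_*$ is the flux quantum, then
\begin{equation}
\Phi_1=n_1\Phi_*\,,\qquad \Phi_2=(n_2+\omega n_3)\Phi_*\,,\qquad \Phi_3=n_3\Phi_*\,,\qquad n_a\in\mathbb Z\,.
\end{equation}
The use of incommensurate parameters to scan the vacuum energy is due to \cite{bds,bp}, and its version with energies linear in the fluxes to \cite{kaloper,kw}. What has to be shown here is that the compactification survives as the integers become large.

The energy density gains the term $\frac12(f_3-\chi f_2)^2$, and the equation for $\chi$ sets $\chi=\Phi_3/\Phi_2$. The new term and its first derivatives then vanish, so (\ref{branch}) is unchanged. The Hessian gains the square $(\delta f_3-\chi\,\delta f_2-f_2\,\delta\chi)^2$, which adds $f_2^2\,\delta\chi^2$ to (\ref{zeroA}). Thus (\ref{crit}) again holds for $H^2<\xi^2/18$.

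Moreover, the classical action is invariant under $\chi\to\chi+\sigma$, $A_3\to A_3+\sigma A_2$ for constant $\sigma$. The mass spectrum therefore depends on $n_2$ and $n_3$ only through $\Phi_2$. No mode becomes light when $n_3\to\infty$ with $\Phi_2$ tending to a positive value.

The numbers $n_2+\omega n_3$ are dense in $\mathbb R$. The right hand side of the second equation in (\ref{branch}) increases with $H^2$ for $H^2<\xi^2/18$, so it can be inverted near $H=0$:
\begin{equation}\label{curved}
\frac{3\Phi_1}{\xi}H^2=\Delta+O(\Delta^2)\,,\qquad \Delta=\T+\xi(\Phi_1+\Phi_2)-4\pi\,.
\end{equation}
Fix $n_1$, $T_1$ and $T_2$, and let $T_0$ lie in the interval allowed in Section \ref{modelA}. We have shown the following.

\medskip\noindent
{\it For a dense set of values of $T_0$ there is a stable flat vacuum with all fluxes quantized, and all these vacua have the Planck mass (\ref{main}). For every $T_0$ there are stable vacua with arbitrarily small $H^2>0$. Their $M_{Pl}^2$ is (\ref{main}) multiplied by $(1-12H^2/\xi^2)^{-1/2}$.}
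\medskip

\section{What a four dimensional observer measures}\label{fourd}

\subsection{Below the compactification scale}

Consider a flat vacuum of (\ref{LA}). Add matter with Lagrangian $\Lag_4$ on our brane, coupled only to the induced metric, and include its vacuum energy in $T_0$. As usual for a thin conical brane, the rest of its stress tensor is treated as a weak source.

There is no warping, so the induced metric is the four dimensional metric. By Section \ref{criterion}, the only massless bulk fields besides the graviton are vectors, under which the brane matter is neutral. Omitting them, the action below the mass gap $m$ is
\begin{equation}
S_{4}=\int d^4x\sqrt{-g}\left[M_f^4\,\frac{\Phi_1}{\xi}\,R_4+\Lag_4\right]+\dots
\end{equation}
The dots denote the effects of the massive modes, such as terms quadratic in the stress tensor suppressed by $M_{Pl}^2m^2$. The displayed action does not contain $T_0$. Ref.~\cite{npt} showed that a Weyl rescaling can move the footprint from Newton's constant to the particle masses. Here both are independent of the tension in the same frame.

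\subsection{The massive gravitons}

The tension cannot be hidden at all energies. It is known that a deficit angle strengthens gravity at short distances \cite{kk}. In spectral form, this gives a footprint that holds in every model of this kind.

Take any flat compactification $ds^2=e^{2W(y)}\eta_{\mu\nu}dx^\mu dx^\nu+\gamma_{mn}dy^mdy^n$ of the theory (\ref{action}), now allowing warping and nonconstant scalars. Assume that $\Sigma$ is compact with only conical singularities, and that $W$ is continuous and normalized to $W(y_0)=0$ at our brane. The graviton profiles obey \cite{cehs,be}
\begin{equation}
-\nabla^m\big(e^{4W}\nabla_m\psi_n\big)=m_n^2e^{2W}\psi_n\,,\qquad \int_\Sigma e^{2W}\psi_n^2=1\,.
\end{equation}
The massless mode has $\psi_0^2=M_f^4/M_{Pl}^2$. The squared coupling of the $n$-th mode to the brane, relative to the massless one, is $g_n=\psi_n(y_0)^2/\psi_0^2$.

The sum $\sum_n\psi_n(y_0)^2e^{-m_n^2t}$ is the heat kernel of this operator at the tip. To find its behaviour as $t\to0$, rescale distances from $y_0$ by $t^{-1/2}$. In local Cartesian coordinates the rescaled operators are uniformly elliptic, and their coefficients converge to those of the cone $dr^2+\alpha_0^2r^2d\theta^2$. Such operators have heat kernels with uniform Gaussian bounds \cite{aronson} and uniform H\"older bounds \cite{nash}. The kernels therefore converge locally uniformly, tip included, to the kernel of the cone. For a source at the tip, the latter is $e^{-r^2/4t}/(4\pi\alpha_0t)$. It follows that
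\begin{equation}\label{sumrule}
\lim_{t\to0}\;4\pi t\sum_ng_n\,e^{-m_n^2t}=\frac{M_{Pl}^2}{M_f^4}\left(1-\frac{T_0}{4\pi M_f^4}\right)^{-1}\,.
\end{equation}
{\it At fixed $M_f$, two vacua with different $T_0$ must differ in the Planck mass, or in the masses or couplings of the massive gravitons.}

The football and the model (\ref{LA}) satisfy (\ref{sumrule}) in opposite ways. In the football, the gravitons that couple to the brane have fixed masses and $M_{Pl}$ varies. For (\ref{LA}), choose $T_1=T_2=\pi$, so that $\Sigma$ is a football divided by a rotation of order two. The modes that do not vanish on our brane are the Legendre polynomials of even degree $l$, with
\begin{equation}
g_l=2l+1\,,\qquad m_l^2=l(l+1)\,\frac{\xi\,(2\pi-T_0)}{\Phi_1}\,.
\end{equation}
The sum in (\ref{sumrule}) behaves as $1/(2Kt)=\A/(4\pi\alpha_0t)$, as it must. The tension changes only the range of the Yukawa corrections to Newton's law, which are exponentially small at long distances.

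\section{Conclusions}\label{concl}

The dependence of the Planck mass on the vacuum energy found in \cite{npt} is a consequence of the field content. Among unwarped six dimensional vacua it is unavoidable with one gauge field or with no scalar. With two gauge fields and one scalar it is arbitrary, and in the model (\ref{LA}) it is absent. There is accordingly no conflict of principle between self tuning and a fixed, stable volume. Quantizing every flux restricts the flat vacua to a countable set of tensions, but this set can be dense and the Planck mass can be the same throughout. The footprint that cannot be removed is (\ref{sumrule}).

These results are classical, and the stability we have proved is linear. We have not shown that the relation between the exponents in (\ref{LA}) survives bulk loops. The dense set of vacua needs an irrational coupling and an unbounded range of $\chi$, which may not be available in a theory of quantum gravity. Finally, (\ref{curved}) shows that a change of tension at fixed fluxes curves spacetime by the usual amount, as in \cite{gp}. A process that selects the flux is still needed. If one is found, the flat vacuum that it selects need not have a Newton's constant that depends on the vacuum energy.

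\appendix
\section{Linear perturbations}

We prove the criterion of Section \ref{criterion}. The method is the standard harmonic reduction of Freund--Rubin vacua \cite{rss,bdm,hlz}, applied here to several gauge fields, scalars and conical points.

\topic{Gauge and boundary conditions}
Write the perturbed metric as
\begin{equation}
ds^2=\hat g_{\mu\nu}dx^\mu dx^\nu+\hat\gamma_{mn}(dy^m+N^m_\mu dx^\mu)(dy^n+N^n_\nu dx^\nu)\,.
\end{equation}
A sphere with three marked points has no complex structure moduli and no conformal automorphisms. A unique internal diffeomorphism therefore puts the branes at their background positions and makes $\hat\gamma$ conformal to $\gamma$. Brane bending modes are thus included in the metric.

Every one-form on a sphere is a gradient plus a rotated gradient. We remove the gradient parts of $N_\mu$ and $\delta A_m$ by four dimensional diffeomorphisms and gauge transformations. This leaves
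\begin{equation}
\begin{gathered}
\hat g_{\mu\nu}=g_{\mu\nu}+h_{\mu\nu}\,,\qquad \hat\gamma_{mn}=e^{2B}\gamma_{mn}\,,\qquad N^m_\mu=\epsilon^{mn}\nabla_nv_\mu\,,\\
\delta A=a_\mu dx^\mu+\epsilon_m{}^n\nabla_nb\;dy^m\,,\qquad \delta\phi=\varphi\,.
\end{gathered}
\end{equation}
No four dimensional operator has been inverted, so massless modes are not lost. The remaining gauge parameters are constant on $\Sigma$.

All the fields are now functions on $\Sigma$. We impose the regular (Friedrichs) boundary condition, under which they are bounded at the tips. For $B$ this keeps the deficit angles equal to the tensions, as in \cite{gkw}. For the other fields it excludes sources at the tips. We expand in the complete set of regular eigenfunctions $-\nabla^2Y=\lambda Y$, whose spectrum is discrete. The fields $b$ and $v_\mu$ have no constant mode.

\topic{A bound on the eigenvalues}
Every nonzero eigenvalue satisfies
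\begin{equation}\label{lich}
\lambda>2K\,.
\end{equation}
This estimate of Lichnerowicz type is known \cite{lt}, and its proof is short. Separation of variables near the $k$-th tip gives $Y=Y(0)+O(r^\nu)$ with $\nu=\min(2,1/\alpha_k)>1$, and the corresponding bounds on derivatives. The boundary terms in Bochner's formula are then $O(r^{2\nu-2})$ and vanish. Hence
\begin{equation}\label{bochner}
\int_\Sigma\left|\nabla_m\nabla_nY-\tfrac12\gamma_{mn}\nabla^2Y\right|^2=\tfrac12\lambda(\lambda-2K)\int_\Sigma Y^2\,,
\end{equation}
which gives $\lambda\geq2K$.

If equality held, $\nabla Y$ would be a conformal Killing vector, that is, a holomorphic vector field away from the tips. Its norm is bounded and the line element near a tip behaves as $|z|^{\alpha_k-1}|dz|$, so its holomorphic component vanishes at each tip. A holomorphic vector field on the sphere with three zeros is zero. This proves (\ref{lich}).

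Set $p=q\cdot f>0$. By (\ref{vac}), $K=p+3H^2$. Since also $K>0$, we have $\lambda>\max(0,6H^2)$ for every nonzero eigenvalue.

\topic{The quadratic action}
Up to total derivatives in the action, the curvature scalar has the Kaluza--Klein decomposition (see e.g.\ \cite{hs})
\begin{align}
\mathcal R\simeq{}&R_4+R_2-\tfrac14\hat\gamma_{mn}\mathcal F^m_{\mu\nu}\mathcal F^{n\,\mu\nu}
+\tfrac14(\hat\gamma^{mn}\hat\gamma^{rs}-\hat\gamma^{mr}\hat\gamma^{ns})D_\mu\hat\gamma_{mn}D^\mu\hat\gamma_{rs}\nonumber\\
&+\tfrac14\hat\gamma^{mn}(\hat g^{\mu\nu}\hat g^{\rho\sigma}-\hat g^{\mu\rho}\hat g^{\nu\sigma})\partial_m\hat g_{\mu\nu}\partial_n\hat g_{\rho\sigma}\,.\label{KKdec}
\end{align}
Here $D_\mu$ is $\partial_\mu$ minus the Lie derivative along $N_\mu$, $\mathcal F$ is the field strength of $N$, and $R_4$ is built with $D_\mu$. At quadratic order $N$ drops out of the integral of $R_4$, because $\nabla_mN^m_\mu=0$. The singular part of $R_2$ cancels the brane actions. Its regular part is $R_2=2e^{-2B}(K-\nabla^2B)$.

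For a mode with eigenvalue $\lambda$, the internal field strength is $e^{-2B}(f+\lambda b)$, with first order variation $\delta f=\lambda b-2Bf$. The mixed component, in the frame adapted to $N$, is $\epsilon_m{}^n\nabla_n\partial_\mu b-\nabla_m(a_\mu+fv_\mu)$. Its two terms are orthogonal on $\Sigma$. Define
\begin{equation}
s=q\cdot b\,,\qquad u=B-s\,.
\end{equation}
Expanding $\E$ and using (\ref{vac}), we have to second order
\begin{equation}\label{Eexp}
e^{2B}\E=6H^2e^{2B}+p+\lambda s+\tfrac12\E''(\varphi,\delta f)\,.
\end{equation}
The action now splits into a vector part and a scalar--tensor part. We write both per unit area, with $Y$ normalized to unit mean square.

\topic{Vectors}
The mass term for $v_\mu$ comes from $D_\mu\hat\gamma_{mn}$ and is evaluated with (\ref{bochner}). With $v_{\mu\nu}$ and $a_{\mu\nu}$ denoting the curls,
\begin{equation}
\Lag_V=-\tfrac{\lambda}{8}v_{\mu\nu}v^{\mu\nu}-\tfrac14a_{\mu\nu}\cdot Za^{\mu\nu}-\tfrac14\lambda(\lambda-2K)v_\mu v^\mu-\tfrac{\lambda}{2}(a_\mu+fv_\mu)\cdot Z(a^\mu+fv^\mu)\,.
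\end{equation}
For $\lambda>2K$ this is a system of Proca fields with positive definite kinetic and mass matrices. For $\lambda=0$ only the massless $a_\mu$ remain.

\topic{Gravitons and scalars}
From (\ref{KKdec}) and (\ref{Eexp}), the terms without matter gradients include
\[
\tfrac12e^{2B}(R_4-12H^2)+3H^2+\lambda u=\tfrac12(R_4-6H^2)+B\,\delta R_4+\lambda u
\]
to second order, all multiplied by $\sqrt{-\hat g}$. Let $\mathcal D_{\mu\nu}=\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box-3H^2g_{\mu\nu}$, so that $\delta R_4=\mathcal D_{\mu\nu}h^{\mu\nu}$. Collecting terms gives
\begin{align}
\Lag_{ST}={}&\Lag_{FP}[h]+h^{\mu\nu}J_{\mu\nu}+(\partial B)^2-\tfrac{\lambda}{2}\partial_\mu b\cdot Z\partial^\mu b\nonumber\\
&-\tfrac12G_{ij}(\partial_\mu\varphi^i\partial^\mu\varphi^j+\lambda\varphi^i\varphi^j)-\tfrac12\E''(\varphi,\delta f)\,,\\
J_{\mu\nu}={}&\mathcal D_{\mu\nu}B+\tfrac{\lambda}{2}u\,g_{\mu\nu}\,.
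\end{align}
Here $\Lag_{FP}$ is the quadratic part of $\frac12\sqrt{-\hat g}\,(R_4-6H^2)$ plus $\frac\lambda8(h^2-h_{\mu\nu}h^{\mu\nu})$. It is the Fierz--Pauli Lagrangian with squared mass $\lambda$.

For $\lambda>0$, insert $h^*_{\mu\nu}=\nabla_\mu\nabla_\nu P+Qg_{\mu\nu}$ in the equation for $h$. The result is
\begin{equation}
\mathcal D_{\mu\nu}\left(\tfrac12Q-\tfrac\lambda4P+B\right)+\tfrac{\lambda}{4}g_{\mu\nu}\left(3Q-3H^2P+2u\right)=0\,,
\end{equation}
which has the algebraic solution
\begin{equation}
P=\frac{2Q+4B}{\lambda}\,,\qquad Q=-\frac23\,\frac{\lambda u-6H^2B}{\lambda-2H^2}\,.
\end{equation}
The local shift $h\to h+h^*$ therefore decouples a pure Fierz--Pauli field. It is ghost free, since $\lambda>\max(0,2H^2)$ \cite{higuchi}.

The shift leaves the term $\frac12h^{*\mu\nu}J_{\mu\nu}$. Using $\nabla^\mu\mathcal D_{\mu\nu}B=0$, this equals
\begin{equation}
\tfrac12u\,\Box(Q+2B)-\tfrac32Q\,\Box B+Q(\lambda u-6H^2B)
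\end{equation}
up to a total derivative. The scalars $X=(\varphi,b,u)$ thus have the Lagrangian $\frac12\K(X,\Box X)-\frac12\U(X,X)$, with quadratic forms
\begin{align}
\K&=G_{ij}\varphi^i\varphi^j+\lambda\,b\cdot Zb-2s^2+\tfrac43u^2-c\,(2u+3s)^2\,,\qquad c=\frac{4H^2}{3(\lambda-2H^2)}\,,\\
\U&=\lambda\,G_{ij}\varphi^i\varphi^j+\E''(\varphi,\lambda b-2Bf)+\frac43\,\frac{(\lambda u-6H^2B)^2}{\lambda-2H^2}\,.
\end{align}

For $\lambda=0$ the shift is $h^*_{\mu\nu}=-2Bg_{\mu\nu}$. It leaves the massless graviton, together with
\begin{equation}\label{zero}
\K=G_{ij}\varphi^i\varphi^j+4B^2\,,\qquad \U=\E''(\varphi,-2Bf)-24H^2B^2\,.
\end{equation}

\topic{Positivity}
The forms (\ref{zero}) are positive definite by the second condition in (\ref{crit}).

For $\lambda>0$, write $b=sf/p+b_\perp$ with $q\cdot b_\perp=0$, so that $b\cdot Zb=s^2/p+b_\perp\cdot Zb_\perp$. The form $\K$ is positive on $\varphi$ and $b_\perp$. On $(u,s)$ its matrix is
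\begin{equation}
\begin{pmatrix}\frac43-4c&-6c\\-6c&\lambda/p-2-9c\end{pmatrix}\,.
\end{equation}
The upper left entry and the determinant are
\begin{equation}
\frac43\,\frac{\lambda-6H^2}{\lambda-2H^2}\qquad\text{and}\qquad \frac{4\lambda(\lambda-2K)}{3p\,(\lambda-2H^2)}\,.
\end{equation}
Both are positive by (\ref{lich}), so there are no ghosts.

By the first condition in (\ref{crit}), $\U$ is a sum of three nonnegative terms. Suppose that it vanishes. The first term gives $\varphi=0$. The second is then $\delta f\cdot Z\delta f$, so $\lambda b=2Bf$ and $\lambda s=2pB$. The third gives $0=\lambda u-6H^2B=(\lambda-2K)B$. Hence $B=0$ and $b=0$. So $\U$ is positive definite, and all the squared masses at this level are positive.

It remains to show that the masses do not accumulate at zero. In the variables $(\varphi,\sqrt\lambda\,b,u)$, the form $\K$ tends to a positive definite limit as $\lambda\to\infty$, and $\U=\lambda\K+O(\sqrt\lambda)$. Thus $m^2=\lambda+O(\sqrt\lambda)$. The same holds for the vectors, in the variables $(\sqrt\lambda\,v,a)$. Since the eigenvalues $\lambda$ are discrete, there is a gap. This completes the proof.

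As a check, take one gauge field, no scalars and $H=0$. The formulas above give $m^2=\lambda\pm\sqrt{2K\lambda}$ for the vectors and $m^2=\lambda+\frac12K\pm\sqrt{\frac14K^2+3K\lambda}$ for the scalars. For $\lambda=Kl(l+1)$ with $l\ge2$, these are the known masses on the round sphere \cite{rss}.

\end{document}
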